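\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{iproblem}[itheorem]{Problem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathbf D}\newcommand{\T}{\mathsf T}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\orb}{\mathrm{orb}}\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\Td}{\mathrm{Td}}\newcommand{\at}{\mathrm{at}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
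\DeclareMathOperator{\End}{End}

\begin{document}

\title{Orbifold Hodge structures of Fourier--Mukai partners up to dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A complex projective variety $X$ with quotient singularities is the coarse moduli space of a canonical smooth Deligne--Mumford stack $\X$. Following Kawamata \cite{Kaw04}, one studies it through the category $\D(\X)=\D^b(\mathrm{Coh}\,\X)$. Popa \cite{Pop} proved that this category determines the column sums $\sum_{p-q=j}h^{p,q}_{\orb}(\X)$ of the orbifold Hodge diamond, and the Picard variety up to isogeny. This paper strengthens both statements and adds invariants of a third kind. Together they recover the whole orbifold cohomology of fivefolds with canonical quotient singularities.

Write $H^2_{\rm tr}(X,\QQ)$ for the smallest Hodge substructure of $H^2(X,\QQ)$ whose complexification contains $H^{2,0}(X)$.

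\begin{itheorem}\label{main}
Let $X$ and $Y$ be normal projective varieties of dimension $n$ with quotient singularities, whose canonical stacks satisfy $\D(\X)\simeq\D(\Y)$. Then:

\noindent
(i) For every $w\in\QQ$ there is an isomorphism of rational Hodge structures
$$\bigoplus_{k\in\ZZ}H^{w+4k}_{\orb}(\X,\QQ)(2k)\simeq\bigoplus_{k\in\ZZ}H^{w+4k}_{\orb}(\Y,\QQ)(2k).$$

\noindent
(ii) $H^1(X,\QQ)\simeq H^1(Y,\QQ)$ and $H^2_{\rm tr}(X,\QQ)\simeq H^2_{\rm tr}(Y,\QQ)$ as Hodge structures.

\noindent
(iii) The following moments are the same for $\X$ and $\Y$:
$$\sum_{p,q\in a+\ZZ}(-1)^{p-q}\Big(p-\frac n2\Big)h^{p,q}_{\orb}\quad(a\in\QQ)
\qquad\text{and}\qquad
\sum_{p,q}(-1)^{p-q}\Big(p-\frac n2\Big)^2h^{p,q}_{\orb}.$$
\end{itheorem}

Part (i) splits each column according to the class of $p$ in $\QQ/2\ZZ$, which is a refinement of the kind asked for at the end of \cite{Pop}. The first half of (ii) is Popa's isogeny theorem. The motivation is the following question.

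\begin{iproblem}[\cite{Pop}]\label{problem}
In this setting, is $h^{p,q}_{\orb}(\X)=h^{p,q}_{\orb}(\Y)$ for all $p,q\in\QQ$?
\end{iproblem}

In \cite{Pop} this is shown for $h^{1,0}_{\orb}$, $h^{n-1,0}_{\orb}$ and $h^{n,0}_{\orb}$, and for all $p,q$ when $X$ and $Y$ are Gorenstein of dimension at most three. Theorem \ref{main} gives the following.

\begin{icorollary}\label{edge}
Problem \ref{problem} has a positive answer for $h^{2,0}_{\orb}$, and whenever $|p-q|\ge n-2$. In particular, if $n\le5$, then $h^{p,0}_{\orb}(\X)=h^{p,0}_{\orb}(\Y)$ for all $p$.
\end{icorollary}

\begin{icorollary}\label{five}
Assume in addition that $n\le5$, and that every nontrivial element of a stabilizer of $\X$ or $\Y$ has age at least $(n-3)/2$. Then
$$H^w_{\orb}(\X,\QQ)\simeq H^w_{\orb}(\Y,\QQ)\quad\text{for all }w\in\QQ$$
as Hodge structures. In particular, all orbifold Hodge numbers agree.
\end{icorollary}

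By the Reid--Tai criterion, the hypothesis means for $n=5$ that the singularities are canonical, and for $n=4$ that they are $\frac12$-log canonical. For $n\le3$ it is empty.

\begin{proof}[Proof of the corollaries]
For fixed $j=p-q$, the number $h^{p,q}_{\orb}$ is an even function of $x=p+q-n$ supported in $|x|\le n-|j|$; see \S\ref{orbcoh}. An even function supported in $[-2,2]$ is determined by its sums over the cosets of $4\ZZ$. Hence Corollary \ref{edge} follows from (i) and (ii).

For Corollary \ref{five}, fix a simple rational Hodge structure $\T$ up to Tate twist. Let $\delta(x)$ be its multiplicity in $H^{n+x}_{\orb}(\Y,\QQ)$ minus its multiplicity in $H^{n+x}_{\orb}(\X,\QQ)$. The function $\delta$ is even, and by (i) it sums to zero on each coset of $4\ZZ$.

Suppose $\T\ne\QQ$. On a twisted sector it occurs only in positive degree, hence in orbifold weight at least $(n-3)+1$. On the untwisted sectors its contributions in degree at most $2$ cancel by (ii). Thus $\delta$ is supported in $[-2,2]$, and vanishes.

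Suppose $\T=\QQ$. The same count shows that $\delta$ is supported in $[-3,3]$. All other constituents agree, so (iii) says that $x\delta(x)$ sums to zero on each coset of $2\ZZ$, and that $\sum x^2\delta(x)=0$. A coset of $2\ZZ$ other than the odd integers meets $[-3,3]$ in three points $x-2,x,x+2$. There (i) gives $\delta(x)=0$ and $\delta(x-2)=-\delta(x+2)$, and the first moment gives $4\delta(x+2)=0$. Finally $\delta(\pm1)=-\delta(3)$, and the second moment gives $16\,\delta(3)=0$.
\end{proof}

The closest earlier results concern smooth varieties. Threefolds were treated in \cite{PS}. Fourfolds were settled by combining \cite{Abu17} with the invariance of the signature, reported by Antieau \cite{Ant}. Abuaf \cite{AbuS} computed a signature on each column, and used the Libgober--Wood identity to treat fivefolds with trivial canonical bundle. In \cite{AbuT} he proved the invariance of $h^{2,0}$.

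The proof of (i) in \S1 adapts Abuaf's signature computation. For (ii), in \S2, I use his maps $\Theta_t$ and his idea of comparing a class with its conjugate. His proof of their injectivity relies on the description of the Hochschild cap product of a smooth variety in \cite{CRV}. I avoid an orbifold version of that theorem by reducing to the fibers of a Calabi--Yau fibration. Part (iii) is proved in \S3 by comparing two expressions for a supertrace on Hochschild homology with coefficients in $\omega^k$. Problem \ref{problem} is not solved here in general; \S4 says what is left.

\section{Cohomological Fourier--Mukai transforms with coefficients}

\subsection{Orbifold cohomology}\label{orbcoh}
An \emph{orbifold} will be the canonical stack of a complex projective variety with quotient singularities. The components $\Z$ of the inertia stack $I\X$ are its \emph{sectors}. Their coarse spaces $Z$ are finite over $X$ and have quotient singularities. Their cohomology therefore satisfies the Hodge decomposition, hard Lefschetz and the Hodge--Riemann relations; see \cite{Ste}. Integrals are taken over stacks, and obvious pullbacks are omitted.

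The tautological automorphism $g$ splits $T\X|_\Z$ into eigenbundles $T_\theta$ with eigenvalues $e^{2\pi i\theta}$, where $0\le\theta<1$ and $T_0=T\Z$. Put $d(\Z)=\dim\Z$, and let $a(\Z)=\sum\theta\rk T_\theta$ be the \emph{age}. Then
$$H^w_{\orb}(\X,\QQ)=\bigoplus_\Z H^{w-2a(\Z)}(Z,\QQ)(-a(\Z)),$$
so $H^{r,s}(Z)$ has orbifold type $(r+a(\Z),s+a(\Z))$. Inversion $g\mapsto g^{-1}$ is an involution $\mathrm{inv}$ of $I\X$ over $\X$, and $a(\Z)+a(\mathrm{inv}\,\Z)=n-d(\Z)$. With hard Lefschetz, this shows that $H^w_{\orb}$ and $H^{2n-w}_{\orb}$ agree up to Tate twist.

For a line bundle $N$ on $\X$ put
$$V(\X,N)=\bigoplus_{r,s}H^s(I\X,\Omega^r\otimes N),\qquad V(\X)=V(\X,\OO)=H^*(I\X,\CC).$$
For $a\in\QQ$, let $V_a$ be the part coming from the sectors of age in $a+\ZZ$. Normalize the Atiyah class so that $\at_L=c_1(L)$ for line bundles. For a perfect complex $F$ and $\phi\in\Ext^*(F,F\otimes N)$, set
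$$\ch(F,\phi)=\tr(\phi\circ\exp\at_F),\qquad\tch(F,\phi)=\ch(F|_{I\X},\phi\circ g)\in V(\X,N).$$
We omit $\phi$ when it is the identity.

The Riemann--Roch theorem of Kawasaki and To\"en \cite{Toe}, \cite{Edi} says that $\tch(-)\,\Td$ commutes with proper direct images. Here, with $x$ running over the Chern roots of the $T_\theta$ for $\theta\neq0$, and with $c_1=c_1(T\X)$,
\begin{equation}\label{todd}
\Td_\X|_\Z=\mathrm{td}(\Z)\prod\frac1{1-e^{-2\pi i\theta-x}}
=i^{d(\Z)-n}e^{\pi ia(\Z)}e^{c_1/2}\rho,
\end{equation}
where $\rho=\widehat A(\Z)\prod\big(2\sin(\pi\theta-ix/2)\big)^{-1}$.

\subsection{The transform}
Let $\HH_*(\X,N)$ be the Hochschild homology of the dg category of perfect complexes, with coefficients in the functor $-\otimes N$. We use the following facts.

\noindent
(H1) An integral functor $\Phi$, with a map $\Phi(-\otimes N)\to\Phi(-)\otimes N'$ given on kernels, induces a map $\HH_*(\X,N)\to\HH_*(\Y,N')$. This is compatible with composition and with the K\"unneth isomorphism. In particular a pair $(F,\phi)$ has a class, and tensoring with the pair acts as multiplication by its class. See \cite{BFN}, \cite{BN}, \cite{KP}.

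\noindent
(H2) There is an isomorphism $\HH_*(\X,N)\simeq V(\X,N)$, with $\HH_j$ corresponding to $r-s=j$. It respects pullbacks and products, and sends the class of $(F,\phi)$ to $\tch(F,\phi)$. Indeed, the left side is the cohomology of $N$ on the derived loop space, where the class of $(F,\phi)$ is the trace of $\phi$ composed with the monodromy \cite{BN}, \cite{KP}. By \cite{FPSS} the loop space is functorially isomorphic, over $\X$, to the shifted tangent bundle of $I\X$. That isomorphism factors the monodromy as $g$ times the monodromy of unipotent loops, which is $\exp\at_F$ \cite{Cal}, \cite{KP}.

\noindent
(H3) The algebra $\HH^*(\X)=\Ext^*(\OO_\Delta,\OO_\Delta)$ acts by composition on the spaces $\HH_j(\X)=\Hom(\Delta_*\omega^{-1}[j-n],\OO_\Delta)$, compatibly with equivalences. Its subalgebra $H^*(\X,\OO)$ acts by cup product. A class $\beta\in\HH^*(\X)$ induces $\beta_F\in\Ext^*(F,F)$, and $\beta\cdot\tch(F)=\tch(F,\beta_F)$. See \cite{CW}.

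From now on $\Phi\colon\D(\X)\to\D(\Y)$ is an equivalence between orbifolds of dimension $n$. It has a kernel $\E$ by \cite[Theorem 1.1]{Kaw04}, and its inverse $\Psi$ has kernel $\E'=\E^\vee\otimes\omega_\X[n]$. Put $N=\omega_\X^{-1}\boxtimes\omega_\Y$. As the two adjoints of $\Phi$ agree, there are isomorphisms
$$\iota\colon\E\to\E\otimes N,\qquad\iota'\colon\E'\to\E'\otimes N^{-1}.$$
Their convolution lies in $\End(\OO_\Delta)=\CC$, and we scale $\iota'$ to make it $1$. By (H1), the iterates $\iota^k$ and $\iota'^k$ induce mutually inverse maps $\Phi_k$ and $\Psi_k$ between $V(\X,\omega_\X^k)$ and $V(\Y,\omega_\Y^k)$.

\begin{proposition}\label{transform}
We have $\Phi_k(u)=p_{2*}\big(u\cdot\Td_\X\cdot\tch(\E,\iota^k)\big)$, and similarly for $\Psi_k$. These maps respect the summands $V_a$, and $\Phi_0$ commutes with multiplication by $c_1$.
\end{proposition}

\begin{proof}
By Poincar\'e duality, $\mathbf R\Gamma(\X,-)$ acts on $V(\X)$ as $u\mapsto\int ut$ for some class $t$. Factor an integral functor into a pullback, a tensor product and a direct image. Then (H1) and (H2) give the formula with $t$ in place of $\Td_\X$. Riemann--Roch for the diagonal gives $\tch(\OO_\Delta)=\Delta_*(\Td_\X^{-1})$, so the case of the identity functor shows that $t=\Td_\X$.

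The map $\iota$ identifies the pair $(\E,\iota^k)$ with its tensor product by $N$. Hence $(\tch(N)-1)\,\tch(\E,\iota^k)=0$. On a product $\Z\times\Z'$ of sectors the first factor is invertible unless $a(\Z)-a(\Z')\in\ZZ$, in which case it is a unit times $c_1(N)$. This gives the remaining assertions.
\end{proof}

The kernel of $\Phi_0$ is a complex linear combination of rational Hodge classes. So $\Phi_0$ is a complex linear combination of morphisms of Hodge structures, up to Tate twists. In particular it preserves $p-q$, and the isotypic component of each simple Hodge structure $\T$ taken up to twist.

\subsection{Signatures}
Let $u\mapsto u^*$ be the antilinear ring involution of $V(\X)$ given by $u^*=i^k\bar u$ on $H^k(Z,\CC)$. Then $\tch(F)^*=\tch(F^\vee)$ and $\rho^*=\rho$. Define
$$Q(u,v)=i^n\int_{I\X}u^*v\,e^{-c_1/2}\,\Td_\X=\sum_\Z e^{\pi ia(\Z)}i^{d(\Z)}\int_\Z u^*v\rho.$$

\begin{lemma}\label{isometry}
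The map $\Phi_0$ preserves $Q$.
\end{lemma}

\begin{proof}
For a class $\xi$ on $\Z\times\Z'$ we have $(p_{2*}\xi)^*=(-1)^{d(\Z)}p_{2*}(\xi^*)$. By \eqref{todd}, on $\Z$ we also have $(-1)^{d(\Z)}\Td_\X^*=\tch(\omega_\X[n])\,\Td_\X$. Therefore
$$\int\Phi_0(u)^*\,v\,\Td_\Y=\int u^*\,\Td_\X\,\tch(\E')\,v\,\Td_\Y=\int u^*\,\Psi_0(v)\,\Td_\X.$$
Now use that $\Psi_0=\Phi_0^{-1}$ commutes with $c_1$.
\end{proof}

Let $\ell$ be an ample class. Let $0\ne u\in H^{r,s}(Z)$ be primitive, and put $k=r+s$, $j=r-s$, $m=d(\Z)-k$ and $p=r+a(\Z)$. The Hodge--Riemann relations say that $c=i^j(-1)^{k(k-1)/2}\int u\bar u\ell^m$ is positive. Since $k^2\equiv j^2\pmod4$, this gives
\begin{equation}\label{HR}
e^{\pi ia(\Z)}i^{d(\Z)}\int_\Z(\ell^hu)^*\,\ell^{m-h}u=(-1)^h\,i^m\,i^{j^2}e^{\pi ip}\,c\qquad(0\le h\le m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $\T$, $j\in\ZZ$ and $a\in\QQ$. Let $U$ be the part of the $\T$-isotypic component of $V_a(\X)$ with $p-q=j$. I claim that $i^{-j^2}e^{-\pi ia}Q$ is Hermitian on $U$, and that its positive index is the dimension of the part of $U$ with $p\in a+2\ZZ$.

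The class $\rho$ has positive constant term on each sector. It therefore has a square root fixed by $*$, and multiplication by this root preserves $U$. So we may replace $\rho$ by $1$. Then $U$ is an orthogonal sum of Lefschetz strings $\langle u,\ell u,\dots,\ell^mu\rangle$. By \eqref{HR}, the Gram matrix of a string is antidiagonal with entries $(-1)^{p-a+h}i^mc$, and so is Hermitian. For odd $m$ it is hyperbolic. For even $m$ it is hyperbolic plus a line of sign $(-1)^{p-a}$. In both cases the positive index is the number of elements of $a+2\ZZ$ among $p,p+1,\dots,p+m$. This proves the claim.

Now choose $j$ occurring as $p-q$ in $\T$, and take $a=(w+j)/2$. Lemma \ref{isometry} shows that $\T$ has the same multiplicity on the two sides of (i). Both sides are semisimple, so they are isomorphic.
\end{proof}

\section{Holomorphic one-forms and two-forms}

\subsection{A Calabi--Yau fibration}
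The next statement combines Kawamata's study of the support of $\E$ \cite{Kaw02} with Campana's quotient theorem. The reduction to fibers with torsion canonical bundle is in the spirit of Toda \cite{Tod}.

\begin{proposition}\label{fibration}
There are dense open sets $X^\circ\subset X$ and $Y^\circ\subset Y$, with projective morphisms with connected fibers onto a smooth affine variety $B$, such that:

\noindent
(a) $I\X^\circ$ and $I\Y^\circ$ are smooth over $B$;

\noindent
(b) the fibers $\X_b$ and $\Y_b$ are orbifolds with torsion canonical bundle;

\noindent
(c) there are equivalences $\Psi^b\colon\D(\Y_b)\to\D(\X_b)$ with $\Psi^b(G|_{\Y_b})\simeq\Psi(G)|_{\X_b}$ for all $G\in\D(\Y)$.
\end{proposition}

\begin{proof}
Let $S\subset X\times Y$ be the image of the support of $\E$. Its fiber $S_y$ is the union of the supports of the objects $\Psi(\OO_y\otimes\mu)$, where $\mu$ runs over the irreducible representations of the stabilizer of $y$. Each of these objects is simple, so has connected support. Two supports meet if there is a nonzero $\Ext^1$ between the objects, and the McKay graph of a faithful representation is connected. Hence $S_y$ is nonempty and connected. The same holds for the fibers over $X$.

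Consider the equivalence relation on $X\sqcup Y$ generated by $x\sim y$ for $(x,y)\in S$. On $X$, it is connectedness by chains of sets $S_y$. For a proper family of connected closed subsets of a normal projective variety, there is a proper morphism, defined on a dense open set, whose fibers are classes of the chain relation \cite{Cam}, \cite[IV.4.16]{Kol}. We obtain such morphisms $X^\circ\to B_X$ and $Y^\circ\to B_Y$.

Since $S$ is proper, the bijection between the saturated subsets of $X$ and those of $Y$ preserves closed sets, and hence open sets. So we may shrink $X^\circ$ and $Y^\circ$ until they correspond. The image of $S\cap(X^\circ\times Y^\circ)$ in $B_X\times B_Y$ is then closed and is the graph of a bijection. After shrinking again we have $B_X=B_Y=B$, smooth and affine, and (a) holds by generic smoothness. In particular the fibers are orbifolds.

For (b), note that $K_X$ and $K_Y$ have the same degree on every curve in $S$. To see this, pull $\iota$ back to a smooth curve covering it that maps to $\X\times\Y$, and take the determinant of a cohomology sheaf of positive rank. Now start from $A_0=\{x\}$ with $x\in X_b$, and let $A_{m+1}$ be the image of $A_m$ under the correspondence $S$, alternately in $Y$ and in $X$. By induction the canonical class is numerically trivial on each of these closed sets. The variety $X_b$ is the union of the $A_{2m}$, so it equals one of them. Thus $K_{X_b}\equiv0$. As $X_b$ is log terminal, $K_{X_b}$ is torsion \cite[V.4.9]{Nak}. The same applies to $Y_b$.

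For (c), the restriction $\E^\circ$ of $\E'$ to $\X^\circ\times\Y^\circ$ is still an invertible kernel. So it has no negative self-extensions, and $\End(\E^\circ)=\HH^0(\X^\circ)=\OO(B)$. For $f\in\OO(B)$, the function $p_1^*f-p_2^*f$ vanishes on the support of $\E^\circ$. It acts nilpotently, and hence as zero because $\OO(B)$ is reduced. Therefore $\tau_{\le0}\mathbf R\!\End(\E^\circ)\simeq\OO(B)$ as an algebra over $\OO(B\times B)$. This makes $\E^\circ$ the direct image of a complex on the smooth stack $\X^\circ\times_B\Y^\circ$. The equivalence is thus linear over $B$, and $\Psi^b$ is its base change to $b$; see \cite{BFN}.
\end{proof}

\subsection{A nonvanishing statement}
Fix an ample line bundle $M$ on $Y$. Put $\ell=c_1(M)$ and $u_t=\Psi_0(e^{t\ell})$ for $t\in\CC$, so that $u_k=\tch(\Psi M^k)$ for $k\in\ZZ$. A class $\alpha\in H^q(X,\OO_X)\subset\HH^q(\X)$ corresponds under $\Phi$ to a class $\beta\in\HH^q(\Y)$. Following \cite{Abu17} and \cite{AbuT}, set
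$$\Theta_k(\alpha)=\beta_{M^k}\in\Ext^q(M^k,M^k)=H^q(Y,\OO_Y).$$
By (H3), for $t\in\ZZ$ we have
\begin{equation}\label{theta}
\Phi_0(\alpha\,u_t)=\Theta_t(\alpha)\,e^{t\ell}.
\end{equation}
Hence $\Theta_t$ is polynomial in $t$, and \eqref{theta} extends to all $t\in\CC$.

\begin{proposition}\label{joint}
Let $q\in\{1,2\}$ and $\alpha\in H^q(X,\OO_X)$. If $\alpha u_k=0$ for all $k\in\ZZ$, then $\alpha=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\omega_\X$ is trivial.} Then so is $\omega_\Y$. Choose a generator $\vol_X$ of $\HH_n(\X)=H^{n,0}(X)$, and put $\vol_Y=\Phi_0(\vol_X)$. By (H3), $\HH_*(\Y)$ is free over $\HH^*(\Y)$ on $\vol_Y$. We can therefore define
$$\pi\colon\HH_{n-q}(\Y)\to H^q(Y,\OO_Y),\qquad\pi(\gamma\cdot\vol_Y)=\gamma_{\OO}.$$
This map is injective on $H^{n,q}(Y)=H^q(Y,\OO_Y)\cdot\vol_Y$.

Let $x=\Phi_0(\alpha\,\vol_X)=\beta\cdot\vol_Y$. The autoequivalence $-\otimes M^{-k}$ acts on homology as $e^{-k\ell}$ and fixes $\vol_Y$. So $\pi(e^{-k\ell}x)=\Theta_k(\alpha)$, which is zero by \eqref{theta}. Hence $\pi(\ell^hx)=0$ for all $h\ge0$. Now
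\begin{align*}
\HH_{n-1}(\Y)&=H^{n-1,0}(Y)\oplus H^{n,1}(Y),\\
\HH_{n-2}(\Y)&=H^{n-2,0}(Y)\oplus H^{n-1,1}(Y)\oplus H^{n,2}(Y)\oplus\bigoplus_{d(\Z)=n-2}H^{n-2,0}(Z).
\end{align*}
Thus $\ell^qx$ lies in $H^{n,q}(Y)$, and so vanishes. By hard Lefschetz, $x$ has no component in $H^{n-q,0}(Y)$. Then $\ell x$ lies in $H^{n,q}(Y)$, and vanishes too.

If $q=1$ this gives $x\in H^{n,1}(Y)$. If $q=2$ it gives $x=x'+x''$, where $x''\in H^{n,2}(Y)$ and $x'$ is primitive of middle degree on each sector. The sectors of codimension two have age $1$, because $\omega_\Y$ is trivial. So all components of $x'$ have $p=n-1$, and by \eqref{HR} we have $Q(x',x')\ne0$ unless $x'=0$. On the other hand, degree considerations and Lemma \ref{isometry} give
$$Q(x',x')=Q(x,x)=Q(\alpha\,\vol_X,\alpha\,\vol_X)=0.$$
In both cases, then, $x\in H^{n,q}(Y)$. Since $\pi(x)=0$, we get $x=0$ and $\alpha=0$.

\emph{Step 2: $\omega_\X$ has finite order $m$.} Then so does $\omega_\Y$. Let $f\colon\widetilde\X\to\X$ and $f'\colon\widetilde\Y\to\Y$ be the canonical covers. The equivalence lifts to them as in \cite{BM}. Namely, scale $\iota'$ so that $\iota'^m=1$. Then $\E'$ is a module over the \'etale algebra $\bigoplus_{k\bmod m}N^k$, so it is the direct image of a complex on $(\widetilde\X\times\widetilde\Y)/\mu_m$. The pullback of that complex to $\widetilde\X\times\widetilde\Y$ defines a functor $\widetilde\Psi$ with $\widetilde\Psi f'^*\simeq f^*\Psi$. It is an equivalence, because pullbacks generate both categories and
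$$\Hom(f'^*G,f'^*G')=\bigoplus_{k\bmod m}\Hom(G,G'\otimes\omega_\Y^k).$$
Step 1 applies to $f^*\alpha$ and $f'^*M$, and $f^*$ is injective on $H^q(X,\OO_X)$.

\emph{Step 3: the general case.} Let $f\colon\X^\circ\to B$ and $f_I\colon I\X^\circ\to B$ be given by Proposition \ref{fibration}. Their Leray spectral sequences with complex coefficients degenerate at $E_2$, by hard Lefschetz on the fibers \cite{Del68}. Their direct image local systems are semisimple \cite[4.2.6]{Del71}. Multiplication by $u_0,\dots,u_n$, which span all the $u_k$, gives a map of these spectral sequences. On $E_2$ it is induced by maps of local systems
$$\lambda_j\colon R^jf_*\CC\to(R^*f_{I*}\CC)^{\oplus(n+1)}.$$

By Proposition \ref{fibration}(c), the restriction of $u_k$ to a fiber is the analogous class for $\Psi^b$. It is nonzero, so $\lambda_0$ is injective. By Step 2, $\lambda_j$ is injective on $H^{0,j}(X_b)$ for $j=1,2$. The antilinear involution $u\mapsto\mathrm{inv}^*\bar u$ fixes each $u_k$, so $\lambda_1$ is also injective on $H^{1,0}(X_b)$. Since it preserves the Hochschild degree, $\lambda_1$ is injective. Thus $\lambda_0$ and $\lambda_1$ are split injections.

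Suppose $\alpha\ne0$. Its restriction to $H^q(X^\circ,\CC)$ is nonzero, because $\bar\alpha$ is a nonzero holomorphic form on a resolution of $X$ \cite[3.2.13]{Del71}. Its leading term for the Leray filtration is a nonzero class in some $H^h(B,R^{q-h}f_*\CC)$, and this class is killed by $\lambda_{q-h}$. That is impossible if $q-h\le1$. If $q=2$ and $h=0$, the class is $\alpha|_{X_b}\in H^{0,2}(X_b)$, and it is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $q\in\{1,2\}$ with $q\le n$. We first show that $\Theta_t$ is injective for general $t$. For $\gamma$ in $H^{0,q}(Y)$ or in $H^{q,0}(Y)$, the number $Q(\gamma e^{t\ell},\gamma e^{t\ell})$ is a polynomial in $s=\operatorname{Im}t$ of degree at most $n-q$. The coefficient of $s^{n-q}$ is a nonzero multiple of the definite form $\int_\Y\bar\gamma\gamma\,\ell^{n-q}$. So for $s\gg0$, uniformly in $\gamma$, this number vanishes only when $\gamma=0$.

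The involution $u\mapsto\mathrm{inv}^*\bar u$ fixes Chern characters and Todd classes, so it commutes with $\Phi_0$. Applying it to \eqref{theta} gives
$$\Phi_0(\bar\alpha\,u_t)=\overline{\Theta_{\bar t}(\alpha)}\,e^{t\ell}.$$
Moreover $Q(\alpha u_t,\alpha u_t)=(-1)^qQ(\bar\alpha u_t,\bar\alpha u_t)$, by graded commutativity. By Lemma \ref{isometry}, it follows that $\ker\Theta_t=\ker\Theta_{\bar t}$ for $\operatorname{Im}t\gg0$. Away from finitely many points, $t\mapsto\ker\Theta_t$ is a holomorphic map to a Grassmannian. We have just seen that it is also antiholomorphic on an open set, so it is constant. By \eqref{theta} and Proposition \ref{joint}, its value is zero.

Taking the untwisted component of degree $q$ in \eqref{theta}, we see that $\Theta_t$ is the restriction to $H^{0,q}(X)$ of a complex linear combination of morphisms of Hodge structures $H^q(X,\QQ)\to H^q(Y,\QQ)$. Injectivity on $H^{0,q}(X)$ is a Zariski open condition, so some rational morphism satisfies it. For $q=1$ this morphism is injective. For $q=2$ its kernel has type $(1,1)$, so it embeds $H^2_{\rm tr}(X,\QQ)$ in $H^2_{\rm tr}(Y,\QQ)$. By symmetry these embeddings are isomorphisms.
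\end{proof}

\section{Moments of the orbifold Hodge numbers}

\subsection{Riemann--Roch on the double inertia stack}
Let $R$ be a common multiple of the orders of the stabilizers of $\X$ and $\Y$. Put $\Lambda=(\frac1R\ZZ/\ZZ)^2$ and $\Gamma=\mathrm{SL}_2(\ZZ/R)$. Define $\varepsilon\colon\Lambda\to\CC$ by
$$\varepsilon(\theta,\eta)=\theta-\tfrac12\quad(0<\theta<1),\qquad
\varepsilon(0,\eta)=\tfrac i2\cot\pi\eta\quad(\eta\ne0),\qquad\varepsilon(0,0)=0.$$
The use of the following classical identity is suggested by the modularity of the orbifold elliptic genus \cite{BL}.

\begin{lemma}\label{hecke}
For all $v,v'\in\Lambda$ we have $\sum_{\gamma\in\Gamma}\varepsilon(v\gamma)\varepsilon(v'\gamma)=0$.
\end{lemma}

\begin{proof}
For $v=(\theta,\eta)\ne0$, consider Hecke's Eisenstein series \cite{Hec}
$$E_v(\tau)=\theta+\frac1{2\pi i}\frac{\vartheta'}{\vartheta}(\theta\tau+\eta,\tau),$$
where $\vartheta$ is the odd Jacobi theta function, and put $E_0=0$. These are holomorphic modular forms of weight one with $E_v|\gamma=E_{v\gamma}$, and $E_v(i\infty)=\overline{\varepsilon(v)}$. The sum $\sum_\gamma E_{v\gamma}E_{v'\gamma}$ is a holomorphic modular form of weight two for $\mathrm{SL}_2(\ZZ)$, hence zero.
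\end{proof}

A component $\W$ of $I(I\X)$ carries two commuting automorphisms $g,h$. They split $T\X|_\W$ into eigenbundles $T_v$ for $v=(\theta,\eta)\in\Lambda$, with eigenvalues $e^{2\pi i\theta}$ and $e^{2\pi i\eta}$. With $w=\dim\W$, put
$$e_\W=\int_\W c_w(\W),\qquad\varepsilon_\W=\sum_v\varepsilon(v)\rk T_v,\qquad\det\W=\sum_v(\rk T_v)\,v\in\Lambda.$$
For $\xi\in\Lambda$ define
$$C_\X(\xi)=\sum_{\det\W=\xi}\int_\W c_1(T\X)\,c_{w-1}(\W),\qquad F_\X(\xi)=\sum_{\det\W=\xi}e_\W\,\varepsilon_\W.$$
The group $\Gamma$ acts on commuting pairs, and hence on $I(I\X)$ over $\X$. An element $\gamma$ permutes the components and turns $T_v$ into $T_{v\gamma}$.

Let $P$ be the operator on $V(\X,\omega_\X^k)$ that acts on $H^s(\Z,\Omega^r\otimes\omega_\X^k)$ as $r-d(\Z)/2$. For $a\in\frac1R\ZZ/\ZZ$, let $\tau_\X(a,k)$ be its supertrace on $V_a(\X,\omega_\X^k)$, the parity being that of $r+s$.

\begin{proposition}\label{RR}
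We have
\begin{gather}
\tau_\X(a,k)=\sum_be^{-2\pi ikb}\big(k\,C_\X(a,b)+i\operatorname{Im}F_\X(a,b)\big),\label{tau}\\
\sum_{p,q\in a+\ZZ}(-1)^{p-q}\Big(p-\frac n2\Big)h^{p,q}_{\orb}(\X)=\sum_bF_\X(a,b),\label{first}\\
\sum_{p,q}(-1)^{p-q}\Big(\Big(p-\frac n2\Big)^2-\frac n{12}\Big)h^{p,q}_{\orb}(\X)=\frac16\sum_\xi C_\X(\xi).\label{second}
\end{gather}
\end{proposition}

Formula \eqref{second} is the Libgober--Wood identity \cite{LW}, in the orbifold form proposed by Jiang and Tseng \cite{JT}. See \cite{Bat} for its stringy version and \cite{Tse} for Gorenstein orbifolds.

\begin{proof}
Let $f(x)=\cosh(z/2)-\sinh(z/2)\coth(x/2)$. Riemann--Roch on a sector $\Z$ of dimension $d$ gives
\begin{multline}\label{gen}
\sum_r(-1)^re^{z(r-d/2)}\chi(\Z,\Omega^r\otimes\omega_\X^k)\\
=\sum_{\W\subset I\Z}e^{-2\pi ikb}\int_\W e^{-kc_1}\prod_{T_0}xf(x)\prod_{\eta\ne0}\,\prod_{T_{(0,\eta)}}f(x+2\pi i\eta).
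\end{multline}
Here $b$ is the second coordinate of $\det\W$, and the products run over Chern roots. Modulo $z^3$ and classes of degree greater than $w$,
\begin{align*}
\prod_{T_0}xf(x)&=c_w(\W)-z\,c_{w-1}(\W)\\
&\quad+z^2\Big(c_{w-2}(\W)+\frac w{24}c_w(\W)+\frac1{12}c_1(\W)c_{w-1}(\W)\Big),\\
f(x+2\pi i\eta)&=1+z\Big(\varepsilon(0,\eta)-\frac x{4\sin^2\pi\eta}+O(x^2)\Big)+\frac{z^2}8.
\end{align*}
The coefficient of $z$ in \eqref{gen} gives \eqref{tau}.

Next take $k=0$ and multiply \eqref{gen} by $e^{zs}$, where
$$s=a(\Z)-\frac{n-d}2=\sum_{\theta\ne0}\varepsilon(\theta,\eta)\rk T_{(\theta,\eta)}.$$
Since $r-d/2+s=p-n/2$, the coefficient of $z$ gives \eqref{first}. The constant term gives $\sum(-1)^{p-q}h^{p,q}_{\orb}=\sum e_\W$. Twice the coefficient of $z^2$ shows that $\sum(-1)^{p-q}(p-n/2)^2h^{p,q}_{\orb}$ is the sum over all $\W$ of
$$e_\W\varepsilon_\W^2+\sum_v\kappa(v)\Big(\frac14e_\W\rk T_v+\frac12\int_\W c_1(T_v)\,c_{w-1}(\W)\Big).$$
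Here $\kappa(0,0)=\frac13$, $\kappa(0,\eta)=1/\sin^2\pi\eta$ for $\eta\neq0$, and $\kappa(\theta,\eta)=0$ for $\theta\ne0$.

Average this over $\Gamma$. The terms $e_\W\varepsilon_\W^2$ disappear by Lemma \ref{hecke}. Since $\sum_{j=1}^{m-1}\sin^{-2}(\pi j/m)=(m^2-1)/3$, the mean of $\kappa$ on the $m$-torsion of $\Lambda$ is $\frac13$ for each $m\mid R$. The same then holds on the set of elements of exact order $m$, which is a $\Gamma$-orbit. So we may replace $\kappa$ by $\frac13$, and \eqref{second} follows.
\end{proof}

\subsection{A rationality lemma}
The proof below uses cyclic permutations to realize Adams operations, an idea of Atiyah \cite{Ati}. Subscripts on $\ch$ denote the form degree.

\begin{lemma}\label{rational}
Let $\mathcal S$ be a product of a sector of $\X$ and a sector of $\Y$. Let $\phi\colon F\to F\otimes N$ and $\psi\colon G\to G\otimes N^{-1}$ be isomorphisms in $\D(\mathcal S)$. Put $D=\prod_{h=0}^{2n}(1+hR)$. Then for all $j,j'$ there are finitely many $\lambda\in\CC^*$ and classes $c_\lambda\in H^*(\mathcal S,\QQ)$ such that
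$$\ch_j(F,\phi^{Dl})\,\ch_{j'}(G,\psi^{Dl})=\sum_\lambda\lambda^lc_\lambda\qquad\text{for all }l\ge1.$$
\end{lemma}

\begin{proof}
Let $\nu=c_1(N)$ and $k\ge1$. Naturality of the Atiyah class gives $[\phi^k,\at_F]=k\nu\phi^k$. Multiplying by powers of $\at_F$ and taking traces, we get $\nu\,\ch(F,\phi^k)=0$.

Let $m\mid k$, and let $\sigma$ be the cyclic permutation of $F^{\otimes m}$. The trace of $\sigma$ composed with a tensor product of maps is the trace of their composite. Hence
$$\ch\big(F^{\otimes m},\sigma\circ(\phi^{k/m})^{\otimes m}\big)=\tr\big((\phi^{k/m}\exp\at_F)^m\big)=\sum_jm^j\ch_j(F,\phi^k).$$
In the last step, moving the copies of $\phi$ to the left introduces only a power of $e^\nu$, which acts trivially on the result. The same formula holds for $G$, with $m'$ and $\sigma'$.

Now let $m,m'\in\{1,1+R,\dots,1+2nR\}$. The twists by $N$ cancel in
$$A=(\phi^{D/m})^{\otimes m}\otimes(\psi^{D/m'})^{\otimes m'},$$
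so $A$ is an automorphism of $H=F^{\otimes m}\otimes G^{\otimes m'}$. It commutes with $S_m\times S_{m'}$. The algebra $\End(H)$ is finite dimensional and idempotents split. Thus $H=\bigoplus H_{\lambda,\mu}\otimes\mu$, where $\mu$ runs over the irreducible representations of $S_m\times S_{m'}$ and $A-\lambda$ is nilpotent on $H_{\lambda,\mu}$.

A nilpotent endomorphism contributes zero to $\ch$. This follows from additivity, on filtering first by cohomology sheaves and then by kernels of powers; all the pieces are perfect because $\mathcal S$ is smooth. Therefore
\begin{align*}
\sum_{j,j'}m^jm'^{j'}\ch_j(F,\phi^{Dl})\,\ch_{j'}(G,\psi^{Dl})&=\ch\big(H,(\sigma,\sigma')A^l\big)\\
&=\sum_{\lambda,\mu}\lambda^l\,\tr\big((\sigma,\sigma')\,|\,\mu\big)\,\ch(H_{\lambda,\mu}).
\end{align*}
Characters of symmetric groups take integer values. Since $\dim\mathcal S\le2n$, we conclude by inverting the Vandermonde matrices in $m$ and $m'$.
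\end{proof}

\subsection{Invariance of the moments}

\begin{proposition}\label{CF}
For all $\xi\in\Lambda$ we have $C_\X(\xi)=C_\Y(\xi)$ and $F_\X(\xi)=F_\Y(\xi)$.
\end{proposition}

\begin{proof}
Write $\delta\tau=\tau_\Y-\tau_\X$, and similarly $\delta C$ and $\delta F$. Then $\delta\tau(a,k)$ is the supertrace of $\Psi_k\circ(P\Phi_k-\Phi_kP)$ on $V_a(\X,\omega_\X^k)$. On $\Z\times\Z'$, the component of type $(j,j)$ of the kernel of $\Phi_k$ shifts the eigenvalues of $P$ by $j-(d(\Z)+d(\Z'))/2$. By Serre duality, the supertrace of a composite of two kernels is the integral of their product. So Proposition \ref{transform} gives
$$\delta\tau(a,k)=\sum_{\Z,\Z',j}\Big(j-\frac{d(\Z)+d(\Z')}2\Big)\int_{\Z\times\Z'}\big[\Td_\X\,\tch(\E,\iota^k)\big]_j\;\Td_\Y\,\tch(\E',\iota'^k),$$
where both sectors have age in $a+\ZZ$.

On such a product $g$ acts trivially on $N$. Hence $\iota$ and $\iota'$ respect the decompositions of $\E$ and $\E'$ into eigencomplexes $\E_\theta$ and $\E'_\theta$ for $g$. Thus $\delta\tau(a,k)$ is a finite sum of terms
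$$\int_{\Z\times\Z'}\zeta\cdot\ch_j(\E_\theta,\iota^k)\,\ch_{j'}(\E'_{\theta'},\iota'^k),$$
with complex cohomology classes $\zeta$ independent of $k$. Inversion is an isomorphism over $\X\times\Y$ that conjugates all eigenvalues of $g$. So $\delta\tau(-a,k)$ is the same sum with $\bar\zeta$ in place of $\zeta$. Lemma \ref{rational} now gives numbers $m_\lambda\in\CC$ such that
$$\delta\tau(a,Dl)=\sum_\lambda m_\lambda\lambda^l,\qquad\delta\tau(-a,Dl)=\sum_\lambda\overline{m_\lambda}\,\lambda^l\qquad(l\ge1).$$

Inversion also shows directly that $\tau(a,k)=\tau(-a,k)$ on each orbifold. The functions $l\mapsto\lambda^l$ and $l\mapsto l\lambda^l$, for $\lambda\in\CC^*$, are linearly independent. It follows first that every $m_\lambda$ is real. Since $D\equiv1\pmod R$, formula \eqref{tau} gives
$$\sum_be^{-2\pi ilb}\big(Dl\,\delta C(a,b)+i\operatorname{Im}\delta F(a,b)\big)=\sum_\lambda m_\lambda\lambda^l.$$
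Comparing coefficients, we find that $\delta C=0$. We also find that $i\operatorname{Im}\delta F(a,b)$ is real, hence zero. So $\delta F$ takes real values.

Fix $\xi$. Let $n_v$ be the difference between the values of $\sum_{\det\W=\xi}e_\W\rk T_v$ for $\Y$ and for $\X$. The action of $\Gamma$ gives $\delta F(\xi\gamma)=\sum_vn_v\,\varepsilon(v\gamma)$. By Lemma \ref{hecke},
$$\sum_{\gamma\in\Gamma}\delta F(\xi\gamma)^2=0.$$
This is a sum of squares of real numbers, so $\delta F(\xi)=0$.
\end{proof}

The Euler number $\sum(-1)^{p-q}h^{p,q}_{\orb}$ is invariant by Theorem \ref{main}(i). Combining Proposition \ref{CF} with \eqref{first} and \eqref{second}, we obtain Theorem \ref{main}(iii).

\section{Further remarks and problems}

\noindent
{\bf The Gorenstein case and stringy invariants.}
The variety $X$ is Gorenstein exactly when $V_a(\X)=0$ for all $a\notin\ZZ$. By Proposition \ref{transform}, this property passes to $Y$. So Corollary \ref{five} applies as soon as one of the two varieties is Gorenstein of dimension at most five. By Yasuda's comparison theorem \cite{Yas}, the varieties in Corollary \ref{five} also have the same stringy $E$-function. For them, this answers the question on stringy Hodge numbers in \cite{Pop}.

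\medskip
\noindent
{\bf What remains of Problem \ref{problem}.}
For $n\le5$ and arbitrary quotient singularities, apply the proof of Corollary \ref{five} to each column of the diamond. It shows that all orbifold Hodge numbers agree once those with $0<q<(n-3)/2$ do. By Corollary \ref{edge}, for fourfolds it thus remains to compare $h^{a,a}_{\orb}$ and $h^{a+1,a}_{\orb}$ for $0<a<\frac12$. I do not know how to do this. In dimension six, Theorem \ref{main} does not determine all the Hodge numbers even for smooth varieties.

\end{document}
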